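\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\setcond}[2]{\set{#1 \ \colon \ #2}}
\newcommand{\facets}{\mathcal{F}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\strint}{int}

\begin{document}

\title{The Optimal Dilation Bound for Nearly Gorenstein Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

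\begin{abstract}
Hall, K\"olbl, Matsushita and Miyashita proved that if a lattice polytope $P$ is the Minkowski sum of its floor and remainder polytopes, then $kP$ is nearly Gorenstein for all $k$ beyond a bound depending on $P$.
In this paper, we determine the best possible bound in every dimension $d$: it is $d-1$ for $2 \le d \le 4$, and $d$ for $d \ge 5$.
Moreover, we characterise the lattice polytopes which have a nearly Gorenstein dilate, and show that for these polytopes every $k \ge d(d-1)$ works.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be an infinite field, and let $P \subset \RR^d$ be a lattice polytope of dimension $d \ge 2$ with set of facets $\facets(P)$. We write
\[
    P = \setcond{x \in \RR^d}{n_F(x) \ge -h_F \text{ for all } F \in \facets(P)},
\]
with $n_F \in (\ZZ^d)^*$ primitive and $h_F \in \ZZ$.
The \emph{Ehrhart ring} of $P$ is $A(P) = \kk[C_P \cap \ZZ^{d+1}]$, where $C_P$ is the cone spanned by $P \times \set{1}$.
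Following Herzog, Hibi and Stamate \cite{HHS}, this ring is called \emph{nearly Gorenstein} if the trace of its canonical module contains the graded maximal ideal.
We call $P$ (nearly) Gorenstein when $A(P)$ is.

Nearly Gorenstein polytopes were studied by Hall, K\"olbl, Matsushita and Miyashita \cite{HKMM}.
The \emph{codegree} of $P$ is the least positive integer $a$ for which $aP$ has an interior lattice point.
The \emph{floor polytope} and the \emph{remainder polytope} of $P$ are
\begin{align*}
    \floor{P} &= \conv(\strint(P) \cap \ZZ^d), \\
    \set{P} &= \conv\setcond{x \in \ZZ^d}{n_F(x) \ge (a-1)h_F - 1 \text{ for all } F \in \facets(P)}.
\end{align*}

\begin{theorem}[{\cite[Theorem 1.1]{HKMM}}]\label{thm:HKMM}
    Let $P$ be a lattice polytope with codegree $a$.
    \begin{enumerate}
        \item If $P$ is nearly Gorenstein, then $P = \floor{aP} + \set{P}$.
        \item If $P = \floor{aP} + \set{P}$, then $kP$ is nearly Gorenstein for all sufficiently large $k$.
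    \end{enumerate}
\end{theorem}

The proof of (2) requires $k \ge dL + a$, where $L \ge 1$ is the largest lattice length of an edge of $\set{aP}$.
Miyashita \cite{Miy1} extended (2) to semi-standard graded Cohen--Macaulay domains, with a bound depending on the ring.
He also proved that all Veronese subalgebras of a standard graded nearly Gorenstein ring are nearly Gorenstein, and recently gave two-sided bounds for canonical traces of Veronese subalgebras of standard graded rings \cite{Miy2}.
The last two results apply to $A(P)$ only when $P$ has the integer decomposition property.

In Section~\ref{sec:prelim}, we recall the lattice point criterion for nearly Gorensteinness and prove some lemmas on Minkowski sums.

In Section~\ref{sec:dilates}, we prove our main result, which is the optimal form of Theorem~\ref{thm:HKMM}~(2). Set
\[
    K(d) = \begin{cases} d-1 & \text{if } 2 \le d \le 4, \\ d & \text{if } d \ge 5. \end{cases}
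\]

\begin{theorem}[Corollary~\ref{cor:d}, Proposition~\ref{prop:d-1} and Subsection~\ref{subsec:sharp}]\label{thm:main}
    Let $P \subset \RR^d$ be a lattice polytope with codegree $a$ which satisfies $P = \floor{aP} + \set{P}$.
    \begin{enumerate}
        \item The polytope $kP$ is nearly Gorenstein for all integers $k \ge K(d)$.
        \item If $a = 1$, then $kP$ is nearly Gorenstein for all integers $k \ge d-1$.
    \end{enumerate}
    Both bounds are best possible in every dimension.
\end{theorem}

In particular, the Minkowski decomposition characterises nearly Gorenstein polygons.
The converse of Theorem~\ref{thm:HKMM}~(1) first fails in dimension $3$, whereas the counterexample in \cite{HKMM} has dimension $6$.
For $d \ge 5$, the bound $K(d) = d$ is attained by a simplex which is itself Gorenstein.

In Section~\ref{sec:general}, we drop the assumption $P = \floor{aP} + \set{P}$, which is not necessary for the conclusion of Theorem~\ref{thm:HKMM}~(2).

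\begin{theorem}\label{thm:general}
    For a lattice polytope $P \subset \RR^d$, the following are equivalent.
    \begin{enumerate}
        \item The polytope $kP$ is nearly Gorenstein for some integer $k \ge 1$.
        \item For every vertex $v$ of $P$, there is a point $q_v \in \ZZ^d$ such that $n_F(q_v) \ge -1$ for all $F \in \facets(P)$, with equality whenever $v \in F$.
        \item We have $kP = \floor{kP} + \set{kP}$ for all integers $k \ge d+1$.
        \item The polytope $kP$ is nearly Gorenstein for all integers $k \ge d(d-1)$.
    \end{enumerate}
\end{theorem}

Condition (2) says that the toric variety of $P$ is Gorenstein and weak Fano.
For standard graded level algebras, a related criterion without a bound in terms of the dimension appears in \cite[Section 2]{Miy2}.
As an application, we show that the step left unproved in the construction of \cite[Subsection 3.3]{HKMM} can fail (Example~\ref{exa:construction}).
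We do not determine the best bound in (4) for $d \ge 3$; we only show that it is at least $d$.

\section{Preliminaries and auxiliary lemmas}\label{sec:prelim}

Throughout, $P$ is full-dimensional with the facet presentation fixed above, and $a$ is its codegree. Other polytopes may have any dimension.

\subsection{Nearly Gorenstein Ehrhart rings}

For $t \in \ZZ$, we define
\begin{align*}
    I_t &= \setcond{y \in \ZZ^d}{n_F(y) \ge 1 - t h_F \text{ for all } F \in \facets(P)}, \\
    J_t &= \setcond{q \in \ZZ^d}{n_F(q) \ge -1 - t h_F \text{ for all } F \in \facets(P)}.
\end{align*}
These sets index the monomials of degree $t$ in the canonical and anti-canonical modules of $A(P)$.
We have $I_t = \strint(tP) \cap \ZZ^d$ for $t \ge 1$, and $I_t = \varnothing$ for $t < a$.
Further, $\floor{aP} = \conv(I_a)$ and $\set{P} = \conv(J_{1-a})$.
Note that $0 \in J_0$.
The next statement is \cite[Proposition 3.2]{HKMM} applied to $kP$.

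\begin{proposition}\label{prop:criterion}
    Let $k$ be a positive integer.
    \begin{enumerate}
        \item The polytope $kP$ is nearly Gorenstein if and only if, for every positive multiple $m$ of $k$ and every $x \in mP \cap \ZZ^d$, there is a multiple $t$ of $k$ with $x \in I_t + J_{m-t}$.
        \item If $k \ge a$ and $kP$ is nearly Gorenstein, then $kP \cap \ZZ^d = I_k + J_0$.
    \end{enumerate}
\end{proposition}

The cone $C_P$ is defined by the primitive linear forms $\ell_F(x,t) = n_F(x) + t h_F$, and we call $t$ the \emph{degree} of $(x,t)$.
It is well known that $P$ is Gorenstein if and only if there is a lattice point $g$ with $\ell_F(g) = 1$ for all $F$; in this case, $g$ has degree $a$.
For lattice points $z, z' \in C_P$, we say that $z$ \emph{divides} $z'$ if $z' - z \in C_P$.

\begin{lemma}\label{lem:gorenstein}
    Let $P$ be Gorenstein and let $x \in mP \cap \ZZ^d$.
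    Then $x \in I_m + J_0$ if and only if some lattice point of $C_P$ of degree $a$ divides $(x,m)$.
\end{lemma}

\begin{proof}
    The lattice points of degree $a$ are the points $z = (q,0) + g$ with $q \in \ZZ^d$.
    We have $\ell_F(z) = n_F(q) + 1$ and $\ell_F((x,m) - z) = n_F(x-q) + m h_F - 1$.
    Hence, $z$ and $(x,m) - z$ both lie in $C_P$ if and only if $q \in J_0$ and $x - q \in I_m$.
\end{proof}

\subsection{Lattice points in Minkowski sums}

For a polytope $N \subset \RR^d$ and $F \in \facets(P)$, let $h_F(N) = -\min_{x \in N} n_F(x)$, and let $N^F$ be the face of $N$ on which this minimum is attained.
Both $h_F(N)$ and $N^F$ are additive under Minkowski sums.
We call $N$ a \emph{lattice summand} of $P$ if $P = N + N'$ with $N$ and $N'$ lattice polytopes.
In this case, the normal fan of $P$ refines that of $N$.
A lattice simplex is \emph{empty} if its only lattice points are its vertices.

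The first two lemmas combine the Cayley trick with the classical proof that $(d-1)P$ has the integer decomposition property \cite{EW, BGT}. Compare also \cite{HH}.

\begin{lemma}\label{lem:cayley}
    Let $N_1, N_2 \subset \RR^d$ be lattice polytopes with $\dim(N_1 + N_2) \le e$, and let $m_1, m_2$ be positive integers.
    Then every $x \in m_1 N_1 + m_2 N_2$ can be written as
    \begin{equation}\label{eq:cayley}
        x = \sum_{i=1}^r \lambda_i u_i + \sum_{j=1}^s \mu_j v_j, \qquad \lambda_i, \mu_j > 0, \qquad \sum_i \lambda_i = m_1, \qquad \sum_j \mu_j = m_2,
    \end{equation}
    where $r + s \le e + 2$, the $u_i$ are the vertices of an empty simplex in $N_1$, and the $v_j$ are the vertices of an empty simplex in $N_2$.
\end{lemma}

\begin{proof}
    The lattice polytope $\conv((N_1 \times \set{0}) \cup (N_2 \times \set{1}))$ has dimension at most $e+1$ and contains the point $(x, m_2)/(m_1 + m_2)$.
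    Triangulate it into empty simplices, and take the simplex which contains this point in its relative interior.
    Its vertices have the form $(u_i, 0)$ and $(v_j, 1)$.
    Multiplying the barycentric coordinates by $m_1 + m_2$ gives \eqref{eq:cayley}.
\end{proof}

\begin{lemma}\label{lem:closed}
    In the setting of Lemma~\ref{lem:cayley}, suppose that $e \ge 1$ and $x \in \ZZ^d$.
    Then there are integers $0 \le \alpha \le m_1$ and $0 \le \beta \le m_2$ with
    \[
        \alpha + \beta \le e \qquad \text{and} \qquad \alpha, \beta \le e - 1
    \]
    such that $x$ is the sum of a lattice point of $\alpha N_1 + \beta N_2$, of $m_1 - \alpha$ lattice points of $N_1$, and of $m_2 - \beta$ lattice points of $N_2$.
\end{lemma}

\begin{proof}
    Let $\bar\lambda_i, \bar\mu_j \in [0,1)$ be the fractional parts of the coefficients in \eqref{eq:cayley}.
    Then $\alpha = \sum_i \bar\lambda_i$ and $\beta = \sum_j \bar\mu_j$ are integers, and $\sum_i \bar\lambda_i u_i + \sum_j \bar\mu_j v_j$ is a lattice point of $\alpha N_1 + \beta N_2$.
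    This gives the decomposition of $x$.
    Since $\alpha \le r-1$ and $\beta \le s-1$, we have $\alpha + \beta \le e$.

    Assume that $\alpha = e$.
    Then $r = e+1$, $s = 1$ and $\bar\mu_1 = 0$, and all the $\bar\lambda_i$ are positive.
    So $\sum_i (1 - \bar\lambda_i) u_i$ is a lattice point, and its coefficients lie in $(0,1)$ and sum to $1$.
    This contradicts the emptiness of $\conv\set{u_1, \ldots, u_r}$.
    Thus $\alpha \le e-1$, and likewise $\beta \le e-1$.
\end{proof}

The next lemma removes a lattice summand from an interior point while keeping the rest in the interior.
It plays the role of the vanishing of cohomology of adjoint bundles in regularity arguments such as those of \cite{HSS}.

\begin{lemma}\label{lem:open}
    Suppose that $P$ is not an empty simplex.
    Let $N$ be a lattice summand of $P$, let $D \subset \RR^d$ be any lattice polytope, and let $m \ge d$ be an integer.
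    Then, for every lattice point $x \in \strint(mP + N + D)$, there is a lattice point $z \in N$ such that $x - z \in \strint(mP + D)$.
\end{lemma}

\begin{proof}
    Write $P = N + N'$ and set $E = mN' + D$, so that
    \[
        mP + N + D = (m+1)N + E \qquad \text{and} \qquad mP + D = mN + E.
    \]
    Write $x$ as in \eqref{eq:cayley}, with $N_1 = N$, $N_2 = E$, $m_1 = m+1$, $m_2 = 1$ and $e = d$.

    First, suppose that $\lambda_i > 1$ for some $i$.
    Then $x - u_i \in mN + E$ is a combination of the same points $u_1, \ldots, u_r, v_1, \ldots, v_s$, still with positive coefficients.
    If a linear form $n \ne 0$ attained its minimum over $mN + E$ at $x - u_i$, then it would be minimised over $N$ at all of $u_1, \ldots, u_r$, and over $E$ at all of $v_1, \ldots, v_s$.
    It would then attain its minimum over $(m+1)N + E$ at the interior point $x$, which is impossible.
    So we may take $z = u_i$.

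    Now suppose that $\lambda_i \le 1$ for all $i$.
    Then $d + 1 \le m + 1 \le r \le d + 2 - s$.
    Hence $m = d$, $r = d+1$, $s = 1$, and $x = u_1 + \cdots + u_{d+1} + v_1$.
    Each point $x - u_i$ lies in $mN + E$; assume that none of them is interior.
    Then, for each $i$, there is a linear form $n_i \ne 0$ which is minimised over $N$ at every $u_j$ with $j \ne i$, and over $E$ at $v_1$.
    Thus $n_1, \ldots, n_{d+1}$ are inner facet normals of the empty $d$-simplex $S = \conv\set{u_1, \ldots, u_{d+1}} \subseteq N$, and all the facet inequalities of $S$ hold on $N$.
    It follows that $N = S$.
    Moreover, every $v \in E$ satisfies $n_i(v - v_1) \ge 0$ for all $i$, which forces $v = v_1$.
    So $N'$ is a point and $P$ is a translate of $S$, contrary to our hypothesis.
\end{proof}

\section{Nearly Gorensteinness of dilates}\label{sec:dilates}

In this section, we prove Theorem~\ref{thm:main}.
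We first treat all $k \ge d$, then the case $k = d-1$, and finally give the examples which show that the bounds are optimal.

\subsection{A sufficient condition}

The bound $k \ge d$ holds under a weaker hypothesis than that of Theorem~\ref{thm:main}.
The idea is that every point of $mP$ becomes interior once all facets are pushed out by one, and Lemma~\ref{lem:open} lets us undo this enlargement one summand at a time.

\begin{theorem}\label{thm:summands}
    Suppose that there are lattice summands $N_1, \ldots, N_r$ of $P$, not necessarily distinct, such that
    \[
        h_F(N_1) + \cdots + h_F(N_r) = 1 \quad \text{for all } F \in \facets(P).
    \]
    Then $kP$ is nearly Gorenstein for all $k \ge d$.
    Moreover, if $P$ is not a unimodular simplex, then
    \begin{equation}\label{eq:split}
        mP \cap \ZZ^d \subseteq I_m + J_0 \quad \text{for all } m \ge d.
    \end{equation}
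\end{theorem}

\begin{proof}
    If $P$ is a unimodular simplex, then $A(kP)$ is a Veronese subalgebra of a polynomial ring, and so it is nearly Gorenstein for every $k \ge 1$ by \cite[Corollary 4.7]{HHS}.
    Otherwise, by Proposition~\ref{prop:criterion}~(1), it suffices to prove \eqref{eq:split}.
    Let $m \ge d$ and $x \in mP \cap \ZZ^d$, and set $Q = N_1 + \cdots + N_r$.

    We first deal with the case when $P$ is not an empty simplex.
    The polytope $mP + Q$ has the same normal fan as $P$, so it is defined by the inequalities $n_F \ge -m h_F - 1$.
    Hence $x \in \strint(mP + Q)$.
    For $j = 1, \ldots, r$ in turn, apply Lemma~\ref{lem:open} with $N = N_j$ and $D = N_{j+1} + \cdots + N_r$, where the empty sum is $\set{0}$.
    We obtain lattice points $z_j \in N_j$ such that
    \[
        x - z_1 - \cdots - z_j \in \strint(mP + N_{j+1} + \cdots + N_r).
    \]
    Then $q = z_1 + \cdots + z_r$ lies in $Q \cap \ZZ^d \subseteq J_0$, and $x - q \in I_m$.

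    Now let $P$ be an empty simplex which is not unimodular.
    Since the normal fan of $P$ refines that of $Q$, the polytope $Q$ is defined by the inequalities $n_F \ge -1$.
    Thus $Q = bP + w$ for some $b > 0$ and $w \in \RR^d$.
    As $Q$ is a lattice polytope and the edges of $P$ have lattice length $1$, we have $b \in \ZZ$ and $w \in \ZZ^d$.
    The lattice point $g = (-w, b)$ satisfies $\ell_F(g) = h_F(Q) = 1$ for all $F$.
    So $P$ is Gorenstein and $b = a$.
    By Lemma~\ref{lem:gorenstein}, we have to find a lattice point of degree $a$ which divides $(x,m)$.

    Let $u_0, \ldots, u_d$ be the vertices of $P \times \set{1}$, let $F_i$ be the facet opposite to $u_i$, and set $k_i = \ell_{F_i}(u_i)$.
    In the basis $u_0, \ldots, u_d$, the $i$-th coordinate of any lattice point belongs to $\frac{1}{k_i}\ZZ$, and $g = \sum_i u_i / k_i$.
    Write $(x,m) + g = \sum_i \lambda_i u_i$ and set $c_i = \lceil \lambda_i \rceil - 1 \ge 0$.
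    Then $\lambda_i - c_i$ is positive, and hence at least $1/k_i$.
    Therefore, $\sum_i c_i u_i$ divides $(x,m)$.
    Furthermore,
    \[
        \sum_i c_i \ge \sum_i \lambda_i - (d+1) = m + a - (d+1) \ge a - 1.
    \]
    If $\sum_i c_i \ge a$, then a sum of $a$ vertices divides $(x,m)$, and we are done.
    Otherwise, $\sum_i c_i = a-1$ and every $\lambda_i$ is an integer, so that
    \[
        (x,m) = \sum_i \Big(1 - \frac{1}{k_i}\Big) u_i + \sum_i c_i u_i.
    \]
    Consider the lattice point $g_0 = g - \sum_{k_i = 1} u_i = \sum_{k_i \ge 2} u_i / k_i$.
    It is nonzero because $P$ is not unimodular, so $1 \le \deg g_0 \le a$.
    It divides the first sum above, since $1/k_i \le 1 - 1/k_i$ for $k_i \ge 2$.
    Adding to $g_0$ any $a - \deg g_0$ of the $a-1$ vertices in the second sum gives the required point.
\end{proof}

For instance, Theorem~\ref{thm:summands} applies to every product of Gorenstein polytopes, with no restriction on their codegrees.

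Suppose now that $P = \floor{aP} + \set{P}$.
By definition, $h_F(\floor{aP}) \le a h_F - 1$ and $h_F(\set{P}) \le 1 - (a-1) h_F$.
The left-hand sides add up to $h_F$, and so do the right-hand sides.
Thus, as in \cite[Theorem 1.2]{HKMM},
\begin{equation}\label{eq:heights}
    h_F(\floor{aP}) = a h_F - 1 \quad \text{and} \quad h_F(\set{P}) = 1 - (a-1) h_F \quad \text{for all } F \in \facets(P).
\end{equation}

\begin{corollary}\label{cor:d}
    If $P = \floor{aP} + \set{P}$, then $P$ satisfies the hypothesis of Theorem~\ref{thm:summands}.
    In particular, $kP$ is nearly Gorenstein for all $k \ge d$.
\end{corollary}

\begin{proof}
    By \eqref{eq:heights}, we may take $N_1 = \cdots = N_{a-1} = P$ and $N_a = \set{P}$.
\end{proof}

\subsection{Small dimension or codegree one}

The following proposition completes the proof of statements (1) and (2) of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:d-1}
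    Suppose that $P = \floor{aP} + \set{P}$, and that $a = 1$ or $d \le 4$.
    Then $(d-1)P$ is nearly Gorenstein.
\end{proposition}

\begin{proof}
    As before, we may assume that $P$ is not a unimodular simplex.
    We verify the condition in Proposition~\ref{prop:criterion}~(1) for $k = d-1$.
    Since $2(d-1) \ge d$, all multiples $m$ of $k$ other than $m = d-1$ are covered by \eqref{eq:split}.
    So let $m = d-1$ and $x \in mP \cap \ZZ^d$.
    If $x$ is an interior point, then $x \in I_m + J_0$.
    Hence, we may assume that $x \in mG$ for a facet $G$ of $P$.

    Write $A = \floor{aP}$ and $B = \set{P}$, so that $G = A^G + B^G$.
    By Lemma~\ref{lem:closed} with $e = d-1$, the point $x$ is the sum of a lattice point $x_0 \in \alpha A + \beta B$, of $m - \alpha$ lattice points of $A$, and of $m - \beta$ lattice points of $B$, where
    \begin{equation}\label{eq:alphabeta}
        \alpha + \beta \le d-1 \qquad \text{and} \qquad \alpha, \beta \le d-2.
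    \end{equation}
    Let $t$ be the multiple of $d-1$ with $a \le t \le a + d - 2$.
    Set $c = t - a$ and $c' = d - 2 - c$.
    We claim that, componentwise,
    \[
        (\alpha, \beta) \le (c+1, c) \qquad \text{or} \qquad (\alpha, \beta) \le (c', c'+1).
    \]
    If $c = 0$ or $c' = 0$, this follows from $\alpha, \beta \le d-2$.
    This covers the case $a = 1$, where $c' = 0$, and the case $d \le 3$.
    The only remaining possibility is $d = 4$ and $c = c' = 1$.
    Then \eqref{eq:alphabeta} gives $(\alpha, \beta) \le (2,1)$ or $(\alpha, \beta) \le (1,2)$, as claimed.

    Note that $(c+1, c) + (c', c'+1) = (m,m)$.
    By the claim, we can therefore sort $x_0$ and the other terms of $x$ into two groups to obtain $x = y + q$, with lattice points
    \[
        y \in (c+1)A + cB = cP + A \qquad \text{and} \qquad q \in c'A + (c'+1)B = c'P + B.
    \]
    By \eqref{eq:heights}, we have $y \in I_{c+a} = I_t$ and $q \in J_{c'+1-a} = J_{m-t}$.
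\end{proof}

\subsection{Optimality of the bounds}\label{subsec:sharp}

For $d = 2$, both bounds in Theorem~\ref{thm:main} equal $1$.
It remains to give, for each $d \ge 5$, an example in which $(d-1)P$ is not nearly Gorenstein, and for each $d \ge 3$, an example with $a = 1$ in which $(d-2)P$ is not nearly Gorenstein.

As in \cite{BH}, we describe simplices by refining the lattice.
Let $e_0, \ldots, e_d$ be the standard basis of $\RR^{d+1}$, and let the degree of a vector be the sum of its coordinates.
Take positive integers $k_0, \ldots, k_d$ and a vector $w$ such that
\[
    g = (1/k_0, \ldots, 1/k_d) \text{ and } w \text{ have integer degrees}, \qquad k_i w_i \in \ZZ \text{ for all } i.
\]
Let $P(g,w)$ be the simplex $\conv\set{e_0, \ldots, e_d}$, taken with respect to the lattice $\Lambda = \ZZ^{d+1} + \ZZ g + \ZZ w$.
Its cone is the nonnegative orthant.
The forms $k_i x_i$ are integral on $\Lambda$ and take the value $1$ at $g$.
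Hence, $P = P(g,w)$ is Gorenstein with codegree $a = \deg g$.
In particular, $P = \floor{aP} + \set{P}$ by Theorem~\ref{thm:HKMM}~(1).

By Proposition~\ref{prop:criterion}~(2) and Lemma~\ref{lem:gorenstein}, a dilate $kP$ with $k \ge a$ is not nearly Gorenstein as soon as there is a nonnegative $x \in \Lambda$ of degree $k$ such that
\begin{equation}\label{eq:obstruction}
    \text{no } z \in \Lambda \text{ with } 0 \le z \le x \text{ has degree } a.
\end{equation}

\begin{example}\label{exa:d}
    Let $d \ge 5$.
    Set $p = 3$ if $d$ is odd and $p = 5$ if $d$ is even, and let $P = P(g,w)$ with
    \[
        g = \big( \tfrac12, \tfrac14, \underbrace{\tfrac14, \ldots, \tfrac14}_{p}, \underbrace{\tfrac12, \ldots, \tfrac12}_{d-1-p} \big), \qquad
        w = \big( \tfrac12, \tfrac12, 0, \ldots, 0 \big).
    \]
    The codegree $a = (2d + 1 - p)/4$ equals $(d-1)/2$ if $d$ is odd, and $(d-2)/2$ if $d$ is even.
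    The point
    \[
        \xi = (1, \ldots, 1) - g - w = \big( 0, \tfrac14, \underbrace{\tfrac34, \ldots, \tfrac34}_{p}, \underbrace{\tfrac12, \ldots, \tfrac12}_{d-1-p} \big) \in \Lambda
    \]
    has degree $d - a > a$, and $x = \xi + (a-1) e_d$ has degree $d-1$.

    Let $z \in \Lambda$ with $0 \le z \le x$, so that $z_0 = 0$ and $z_1 \le \frac14$.
    The classes in $\Lambda / \ZZ^{d+1}$ whose coordinate with index $0$ is an integer are those of $0$, $\xi$, $2g$ and $g + w$.
    Their coordinates with index $1$ are $0$, $\frac14$, $\frac12$ and $\frac34$, respectively.
    So $z$ is congruent to $0$ or to $\xi$.
    In the first case, $z = c e_d$ with $c \le a-1$.
    In the second case, $z \ge \xi$, and so $\deg z > a$.
    Thus \eqref{eq:obstruction} holds, and $(d-1)P$ is not nearly Gorenstein.
\end{example}

\begin{example}\label{exa:reflexive}
    Let $d \ge 4$ and $n = \lceil d/2 \rceil$, and let $P = P(g,w)$ with
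    \begin{align*}
        g &= \big( \tfrac{1}{4n}, \tfrac{1}{4n}, \tfrac{1}{2n}, \ldots, \tfrac{1}{2n} \big), & w &= \big( 0, \tfrac1n, \tfrac1n, \ldots, \tfrac1n \big) && \text{if } d = 2n, \\
        g &= \big( \tfrac{1}{2n}, \tfrac{1}{2n}, \tfrac{1}{2n}, \ldots, \tfrac{1}{2n} \big), & w &= \big( 0, \tfrac2n, \tfrac1n, \ldots, \tfrac1n \big) && \text{if } d = 2n-1.
    \end{align*}
    In both cases, $a = \deg g = 1$ and $\deg w = 2$.
    The point $x = (0, 1, \ldots, 1) - w$ has degree $d-2$, and its coordinates lie in $[0,1)$.

    Let $z \in \Lambda$ be nonzero with $0 \le z \le x$.
    If an integer multiple of $g$ has an integer coordinate with index $0$, then it lies in $\ZZ^{d+1}$.
    Since $z_0 = 0$, it follows that $z \equiv jw \pmod{\ZZ^{d+1}}$ for some $1 \le j \le n-1$.
    The last $d-1$ coordinates of $z$ then equal $j/n$, and so $\deg z \ge (d-1)/n > 1$.
    Thus \eqref{eq:obstruction} holds, and $(d-2)P$ is not nearly Gorenstein.
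\end{example}

\begin{example}\label{exa:three}
    Let $d = 3$. The tetrahedron
    \[
        Q = \conv\set{(1,1,1), (-1,-1,0), (1,-1,0), (-1,1,-1)}
    \]
    is defined by
    \[
        2x_3 + x_2 \ge -1, \quad 2x_3 - 2x_1 - x_2 \ge -1, \quad 2x_3 - x_2 \le 1, \quad 2x_3 - 2x_1 + x_2 \le 1.
    \]
    Let $S = \conv\set{(0,0,0), (0,0,1)}$ and $P = S + Q$.
    The facets of $P$ are given by $|x_1| \le 1$, $|x_2| \le 1$ and the four inequalities above, with the last two right-hand sides replaced by $3$.
    From this, we read off that $a = 1$, $\floor{P} = S$ and $\set{P} = Q$.
    In particular, $P = \floor{P} + \set{P}$.
    The point $(1,0,1)$ lies in $P$, but neither $(1,0,1)$ nor $(1,0,0)$ lies in $Q$.
    So $(1,0,1) \notin I_1 + J_0$, and $P$ is not nearly Gorenstein by Proposition~\ref{prop:criterion}~(2).
\end{example}

This completes the proof of Theorem~\ref{thm:main}.

\section{Polytopes with a nearly Gorenstein dilate}\label{sec:general}

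In this section, we prove Theorem~\ref{thm:general}.
Let $X$ be the complex projective toric variety of $P$, and let $H$ be the ample divisor given by $P$.
We use the standard correspondence between torus invariant nef Cartier divisors on $X$ and lattice polytopes whose normal fan is refined by that of $P$; it takes sums to Minkowski sums \cite[Chapter 6]{CLS}.
The additional ingredient is a result of Fujino.

\begin{theorem}[{\cite[Corollary 0.2]{Fuj}}]\label{thm:fujino}
    Let $Y$ be a $d$-dimensional projective toric variety such that $K_Y$ is $\mathbb{Q}$-Cartier, and let $M$ be a line bundle with $M \cdot C \ge d$ for every torus invariant integral curve $C \subset Y$.
    Then $K_Y + M$ is nef, unless $Y \cong \mathbb{P}^d$ and $M \cong \mathcal{O}(d)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
    Clearly, (4) implies (1).
    By Corollary~\ref{cor:d} applied to $(d+1)P$, which has codegree $1$, statement (3) also implies (1).

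    Next, we show that (1) implies (2).
    Since (2) depends only on the normal fan, we may assume that $P$ itself is nearly Gorenstein.
    Then $P = \floor{aP} + \set{P}$ by Theorem~\ref{thm:HKMM}~(1).
    The normal fan of $P$ refines that of the lattice polytope $Q = (a-1)P + \set{P}$, and $h_F(Q) = 1$ for all $F$ by \eqref{eq:heights}.
    So, for each vertex $v$ of $P$, there is a vertex $q_v$ of $Q$ at which all the forms $n_F$ with $v \in F$ attain their minimum $-1$ over $Q$.
    This proves (2).

    Finally, we show that (2) implies (3) and (4).
    Condition (2) states that $-K_X$ is Cartier and nef.
    Its polytope is $Q = \conv\set{q_v}_v$, and $h_F(Q) = 1$ for all $F$.
    If $P$ is a unimodular simplex, then $(d+1)P$ is a lattice translate of $Q$.
    Otherwise, $K_X + dH$ is nef by Theorem~\ref{thm:fujino}, and so
    \begin{equation}\label{eq:adjoint}
        dP = Q + D \quad \text{for some lattice polytope } D.
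    \end{equation}
    In both cases, for each $k \ge d+1$, we have $kP = Q + D_k$ with a lattice polytope $D_k$ satisfying $h_F(D_k) = k h_F - 1$.
    Thus $kP$ has codegree $1$, and
    \[
        kP = D_k + Q \subseteq \conv(I_k) + \conv(J_0) = \floor{kP} + \set{kP} \subseteq kP.
    \]
    This proves (3).

    For (4), we may again assume that $P$ is not a unimodular simplex.
    By Proposition~\ref{prop:criterion}~(1), it suffices to show that $x \in I_m + J_0$ whenever $m \ge d(d-1)$ and $x \in mP \cap \ZZ^d$.
    This is clear for interior points, so let $x \in mG$ for a facet $G$ of $P$.
    By \eqref{eq:adjoint}, we have
    \[
        mP = (d-1)Q + E, \qquad \text{where } E = (d-1)D + (m - d(d-1))P.
    \]
    Apply Lemma~\ref{lem:closed} to $x \in (d-1)Q^G + E^G$, with $m_1 = e = d-1$ and $m_2 = 1$.
    Since $\alpha \le d-2$, there is a lattice point $q \in Q$ such that $x - q \in (d-2)Q + E$.
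    As $h_F((d-2)Q + E) = m h_F - 1$ for all $F$, we obtain $x - q \in I_m$ and $q \in J_0$.
\end{proof}

The construction in \cite[Subsection 3.3]{HKMM} starts from a reflexive polytope $Q$ and a polytope whose facet normals are the vertices of the polar $Q^*$ together with some other boundary lattice points of $Q^*$.
It was left open there whether, after dilation, such a polytope is always the sum of its floor and remainder polytopes.
The answer is negative.

\begin{example}\label{exa:construction}
    Consider the lattice polytope
    \[
        P = \setcond{x \in \RR^3}{|x_1| + |x_2| + |x_3| \le 3, \ x_1 \ge -1, \ x_2 \ge -1}.
    \]
    Its facet normals are the eight vertices of the reflexive cube $[-1,1]^3$ and the boundary points $(1,0,0)$ and $(0,1,0)$.
    The facets through the vertex $v = (-1,-1,-1)$ have normals $(1,0,0)$, $(0,1,0)$ and $(1,1,1)$, so the only candidate for $q_v$ is $(-1,-1,1)$.
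    But the normal $(1,1,-1)$ takes the value $-3$ at this point.
    By Theorem~\ref{thm:general}, no dilate of $P$ is nearly Gorenstein.
    By Corollary~\ref{cor:d}, no dilate of $P$ is the sum of its floor and remainder polytopes.
\end{example}

We end with a lower bound for the constant in Theorem~\ref{thm:general}~(4), valid in every dimension.

\begin{example}\label{exa:prism}
    Let $P = \Delta \times [0,3]$, where $\Delta$ is a unimodular simplex of dimension $d-1$.
    The hypothesis of Theorem~\ref{thm:summands} holds with $d$ translates of $\Delta \times \set{0}$ and two translates of $\set{0} \times [0,1]$.
    So $kP$ is nearly Gorenstein for all $k \ge d$.
    On the other hand, $I_t$ is empty for $t < d$.
    For $s < 0$, the set $J_s$ is also empty, as the last coordinate of any of its points would satisfy $-1 \le q_d \le 1 + 3s$.
    Hence $I_t + J_{d-1-t}$ is empty for every $t$, and $(d-1)P$ is not nearly Gorenstein.
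\end{example}

The best bound in Theorem~\ref{thm:general}~(4) thus lies between $d$ and $d(d-1)$.
The following question has a positive answer for $d = 2$ and for the polytopes in Theorem~\ref{thm:summands}, but we have not been able to settle it in general.

\begin{question}
    If some dilate of a lattice polytope $P \subset \RR^d$ is nearly Gorenstein, is $kP$ nearly Gorenstein for all $k \ge d$?
\end{question}

\end{document}
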